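\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp criteria for the fiber lay down process]{Necessary and sufficient conditions for the geometric ergodicity of the fiber lay down process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the degenerate diffusion describing the lay-down of fibers in the production of nonwovens is geometrically ergodic. For a resting conveyor belt and an arbitrary eventually radial $C^1$ potential, an explicit integral condition is shown to be necessary and sufficient, both for geometric ergodicity and for exponential decay in $L^2$. It is strictly stronger than the Poincar\'e inequality. For a moving belt and potentials with $|\nabla^2\varphi|=o(1+|\nabla\varphi|^{3/2})$, radial or not, we give a necessary and sufficient condition for every belt speed below the lay-down speed. For linearly growing potentials the critical speed is a quotient of Bessel functions.
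\end{abstract}
\maketitle

\section{Introduction and Notation}

Nonwoven fabrics are made by blowing polymer fibers through turbulent air onto a conveyor belt. In the model of \cite{GKMW07,BGKMW07}, the lay-down point $\xi_t$ of a fiber and its direction $\alpha_t$ solve
\begin{equation}\label{SDE}
\begin{split}
d\xi_t&=\bigl(\tau(\alpha_t)+\kappa e_1\bigr)\,dt,\\
d\alpha_t&=\sigma\,dB_t-\nabla\varphi(\xi_t)\cdot\tau^\perp(\alpha_t)\,dt .
\end{split}
\end{equation}
Here $\tau(\alpha)=(\cos\alpha,\sin\alpha)$, $\tau^\perp=\partial_\alpha\tau$, $\sigma>0$, $\varphi\in C^1(\R^2)$ is the coiling potential, and $\kappa\in[0,1)$ is the speed of the belt. The process $X_t=(\xi_t,\alpha_t)$ lives on $S=\R^2\times\mathbb S_1$. We write $x=(\xi,\alpha)$, $D=\sigma^2/2$, and $P_t$ for the transition semigroup. The generator is
\[
L=D\partial_\alpha^2+A,\qquad A=(\tau+\kappa e_1)\cdot\nabla_\xi-\nabla\varphi\cdot\tau^\perp\,\partial_\alpha .
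\]
If $\kappa=0$ and $e^{-\varphi}$ is integrable, the probability measure $\mu\propto e^{-\varphi}d\xi\,d\alpha$ is invariant \cite[Proposition 2.4]{KSW11}, and $A$ is skew-symmetric in $L^2(\mu)$. For $\kappa>0$ no formula for an invariant measure is known. The process is \emph{geometrically ergodic} if there are an invariant distribution $\pi$, a rate $v>0$ and a finite function $M$ such that
\begin{equation}\label{GE}
\|P_t(x,\cdot)-\pi\|_{TV}\le M(x)e^{-vt}\qquad(x\in S,\ t\ge0).
\end{equation}

For the resting belt, Grothaus and Klar \cite{GK} obtained a rate for time averages. Kolb, Savov and W\"ubker \cite[Theorem 3.2]{KSW11} proved \eqref{GE} for $\varphi\in C^2$ which is \emph{eventually radial}, that is, a function of $r=|\xi|$ outside a ball, and satisfies
\begin{itemize}
\item[\textbf{A)}] $\varphi'(r)-1/r\ge c>0$ for all large $r$.
\end{itemize}
Dolbeault, Klar, Mouhot and Schmeiser \cite{DKMS} (see also \cite{GS}) proved
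\begin{equation}\label{L2}
\|P_tf-\mu(f)\|_{L^2(\mu)}\le Ce^{-vt}\|f-\mu(f)\|_{L^2(\mu)}\qquad(f\in L^2(\mu),\ t\geq 0)
\end{equation}
without symmetry. They assume $|\nabla^2\varphi|\le C(1+|\nabla\varphi|)$ and the \emph{Poincar\'e inequality} $\operatorname{Var}_\mu f\le C\int|\nabla f|^2d\mu$ for $f\in C_c^\infty(\R^2)$. For the related Langevin dynamics the Hessian condition has been relaxed \cite{CGP} or replaced by a lower bound \cite{CLW}. The moving belt was treated in \cite{KSW13} under the conditions
\begin{equation}\label{KSWcond}
|\nabla\varphi|\to\infty,\qquad|\nabla^2\varphi|=o(|\nabla\varphi|),\qquad|\nabla\varphi|=o(\varphi);
\end{equation}
see \cite[Remark 1.2]{BHM}. Bouin, Hoffmann and Mouhot \cite{BHM} proved exponential decay in a weighted $L^2$ space for a class of eventually radial potentials which allows bounded gradients, provided $\kappa$ is small. All of these are sufficient conditions.

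We give conditions which are also necessary. Let first $\kappa=0$, let $\varphi$ be radial for $r\ge r_0>0$, and put
\begin{equation}\label{wh}
w(r)=re^{-\varphi(r)},\qquad h(r)^2=\inf_{s\ge r_0}\Bigl(w(s)^2+\Bigl|\int_r^sw^2\Bigr|\Bigr).
\end{equation}
Our main result, Theorem \ref{t:main}, states that each of \eqref{GE} and \eqref{L2} is equivalent to
\[
\sup_{r>r_0}\ \int_r^\infty w(s)\,ds\ \int_{r_0}^r\frac{w(s)^2}{h(s)^3}\,ds<\infty .
\]
Nothing is assumed about the growth or the oscillation of $\varphi'$. With $w$ in place of $h$ this would be Muckenhoupt's criterion for the Poincar\'e inequality. The two conditions agree if $\varphi'$ is bounded from one side, but not in general. In particular, the Hessian condition of \cite{DKMS} cannot simply be dropped.

For the moving belt define $c_\kappa\ge0$ by
\begin{equation}\label{ck}
I_1(2c_\kappa/\sigma^2)\big/I_0(2c_\kappa/\sigma^2)=\kappa ,
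\end{equation}
where $I_0,I_1$ are the modified Bessel functions. Theorem \ref{t:belt} concerns potentials, not necessarily radial, with $|\nabla^2\varphi|=o(1+|\nabla\varphi|^{3/2})$. It states that \eqref{GE} holds if and only if the tilted potential $\varphi-c_\kappa\xi_1$ is bounded below and its gradient stays away from zero at infinity. This contains the confining potentials satisfying \eqref{KSWcond}, and it gives the exact critical speed for $\varphi=c(1+|\xi|^2)^{1/2}$, the example with bounded gradient in \cite{BHM}.

The paper is arranged as follows. Section 2 reduces geometric ergodicity to estimates on return times. Section 3 treats the resting belt and Section 4 the moving belt. The Appendix states the results that we quote. The letters $c,C$ denote positive constants which may change from line to line.

\section{First Properties of the Process}

We compare different potentials by Girsanov's formula, as in \cite{Wu01,KSW11}. Objects belonging to a second potential $\tilde\varphi$ carry a tilde.

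\begin{proposition}\label{p:gir}
Equation \eqref{SDE} has a unique weak solution $\PP_x$, which is strong Markov and does not explode. The laws $\PP_x$ and $\tilde\PP_x$ are equivalent on each $\mathcal F_t$. If $|\nabla\varphi-\nabla\tilde\varphi|\le\varepsilon$ on $B(\xi,2t)$, then for $\mathcal F_t$-measurable $F\geq 0$
\begin{equation}\label{gir}
\E_xF\le e^{\varepsilon^2t/(2\sigma^2)}\bigl(\tilde\E_xF^2\bigr)^{1/2},\qquad
|\E_xF-\tilde\E_xF|\le\bigl(e^{\varepsilon^2t/\sigma^2}-1\bigr)^{1/2}\|F\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi=0$ the solution is explicit. Since $|\dot\xi_t|<2$, up to time $t$ the process sees $\nabla\varphi$ only on $B(\xi,2t)$, where it is bounded. Girsanov's theorem therefore gives the first two assertions. The density $Z$ of $\PP_x$ with respect to $\tilde\PP_x$ on $\mathcal F_t$ is a stochastic exponential whose integrand is bounded by $\varepsilon/\sigma$. Hence $\tilde\E_xZ^2\le e^{\varepsilon^2t/\sigma^2}$, and \eqref{gir} follows by Cauchy--Schwarz.
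\end{proof}

\subsection{Feller and Recurrence Properties}

\begin{lemma}\label{l:feller}
\begin{itemize}
\item[a)] $P_1|f|(x)\le C(x)\|f\|_{L^2(B(\xi,2)\times\mathbb S_1)}$, with $C(\cdot)$ locally bounded.
\item[b)] The chain $(X_n)_{n\in\mathbb N_0}$ is irreducible and aperiodic, and compact sets are petite. There is at most one invariant distribution, and it charges every nonempty open set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_t$ be the semigroup for $\varphi=0$. By Theorem \ref{t:hor} it has a smooth density $q_t(x,x')$. This density is invariant under translations of $\R^2$ and vanishes for $|\xi-\xi'|>2t$. So it is bounded, and $Q_t$ is strong Feller. Now a) follows from \eqref{gir}. Also by \eqref{gir}, for bounded $f$ the continuous functions $Q_sP_{t-s}f$ converge locally uniformly to $P_tf$ as $s\to0$. Thus $P_t$ is strong Feller.

Given $x,x'\in S$, the vector $\xi'-\xi-\kappa te_1$ has length less than $t$ for all large $t$. It then equals $\int_0^t\tau(\alpha_s)\,ds$ for a piecewise constant path $\alpha_s$. Approximate this path by a continuous one with the prescribed end points, and recall that Wiener measure has full support. It follows that $P_t(x,O)>0$ for every nonempty open $O$ and all large $t$. Choose nonempty open sets $O,O'$ with $q_1>0$ on $O\times O'$. Then $P_n(x,E)>0$ for all large $n$ whenever $E\subset O'$ has positive Lebesgue measure. This gives irreducibility and aperiodicity. Compact sets are petite by \cite[Theorem 6.2.5]{MT}, and the last sentence of b) follows from what has been shown.
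\end{proof}

Put $T_R=\inf\{t\ge0:|\xi_t|\le R\}$ and $u_{R,\lambda}(x)=\E_xe^{\lambda T_R}$.

\begin{proposition}\label{p:hit}
\begin{itemize}
\item[a)] If $u_{R,\lambda}\in L^2_{loc}(S)$ for some $R,\lambda>0$, then \eqref{GE} holds with $M$ locally bounded.
\item[b)] If \eqref{GE} holds, then $u_{R,\lambda}\in L^1(\pi)$ for some $R,\lambda>0$.
\end{itemize}
\end{proposition}

\begin{proof}
a) The function $u=u_{R,\lambda}$ satisfies $u\le e^\lambda P_1u$, so it is locally bounded by Lemma \ref{l:feller}. For $|\xi|>R+2$ we have $T_R>1$, hence $P_1u=e^{-\lambda}u$. Theorem \ref{t:MT} a) gives \eqref{GE} at integer times. By uniqueness $\pi P_t=\pi$ for all $t$, and $P_t$ contracts total variation, so \eqref{GE} holds at all times.

b) We may take $M$ measurable. It is then bounded on some bounded set of positive $\pi$-measure, and this set is petite. Let $V$ be as in Theorem \ref{t:MT} b). For large $R$ and $n$,
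\[
P_n\bigl(V\mathbf 1_{\{|\xi|>R\}}\bigr)\le\tfrac14+\tfrac14V\le\tfrac12V .
\]
Iterating gives $\PP_x(T_R>jn)\le2^{-j}V(x)$, so $u_{R,\lambda}\le CV$ for small $\lambda$.
\end{proof}

\subsection{Mixing Properties}

In this subsection and in Section 3, $\kappa=0$ and $e^{-\varphi}$ is integrable. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and for the corresponding operator norm. Rotations act on $S$ by rotating $\xi$ and shifting $\alpha$ by the same angle.

By Whitney approximation, for each $\varepsilon>0$ there is a smooth $\tilde\varphi$ with $|\tilde\varphi-\varphi|+|\nabla\tilde\varphi-\nabla\varphi|\le\varepsilon$ on $\R^2$. If $\varphi$ is radial, averaging over rotations makes $\tilde\varphi$ radial.

\begin{lemma}\label{l:psi}
Suppose that $u_{R,\lambda_0}\in L^1_{loc}(S)$ for some $R,\lambda_0>0$. Then there are a smooth $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le1$, a number $\lambda>0$ and a smooth function $\psi$ on $\{|\xi|>R\}$ such that
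\begin{equation}\label{psi}
\tilde A\psi+D\partial_\alpha^2\psi+D(\partial_\alpha\psi)^2=-\lambda .
\end{equation}
If $\varphi$ is radial, then $\tilde\varphi$ and $\psi$ can be taken rotation invariant.
\end{lemma}

\begin{proof}
Take $\tilde\varphi$ as above with $\varepsilon^2\le\min(1,\lambda_0\sigma^2/2)$. By \eqref{gir} and Markov's inequality, $\tilde\PP_x(T_R>t)\le u_{R,\lambda_0}(x)^{1/2}e^{-\lambda_0t/4}$. So $\tilde u=\tilde u_{R,\lambda}$ is locally integrable for $\lambda=\lambda_0/8$. On $\{|\xi|>R+2t\}$ we have $\tilde u=e^{\lambda t}\tilde P_t\tilde u$. Pairing with a test function and differentiating at $t=0$ shows that $(\tilde L+\lambda)\tilde u=0$ in distributions on $\{|\xi|>R\}$. By Theorem \ref{t:hor}, $\tilde u$ has a smooth version there, which is at least $1$. Put $\psi=\log\tilde u$.
\end{proof}

Let $P^R_tf(x)=\E_x[f(X_t);T_R>t]$ be the killed semigroup. Part c) below is a total variation analogue of the lower bound on relaxation times in \cite{EL}.

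\begin{proposition}\label{p:mix}
\begin{itemize}
\item[a)] If $\|P_t^R\|\to0$ as $t\to\infty$ for some $R$, then \eqref{L2} holds.
\item[b)] \eqref{L2} implies \eqref{GE}.
\item[c)] \eqref{GE} implies the Poincar\'e inequality.
\end{itemize}
\end{proposition}

\begin{proof}
a) By the semigroup property $\|P^R_t\|$ decays exponentially. Hence $u_{R,\lambda}=1+\lambda\int_0^\infty e^{\lambda t}P_t^R1\,dt$ lies in $L^2(\mu)$ for small $\lambda$, and \eqref{GE} holds with $\pi=\mu$. Fix $t\ge1$ with $\|P_t^R\|\le1/4$. Let $\mu(f)=0$, $\|f\|=1$, and put $g=P_tf-P_t^Rf$. Then $|\mu(g)|\le1/4$. Moreover $g$ vanishes for $|\xi|>R+t$ and $|g|\le P_t|f|$. So Lemma \ref{l:feller} a) gives $\|g\|_\infty\le C$, with $C$ independent of $f$. Therefore
\[
\|P_{s+t}f\|\le\tfrac12+\|P_sg-\mu(g)\|\le\tfrac12+C\Bigl(\int\|P_s(x,\cdot)-\mu\|_{TV}^2\,d\mu(x)\Bigr)^{1/2}.
\]
By dominated convergence the right side is at most $3/4$ for large $s$. This gives \eqref{L2}.

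b) By Lemma \ref{l:feller} a), $|P_{t+1}f(x)-\mu(f)|\le C(x)\|P_tf-\mu(f)\|$.

c) Proposition \ref{p:hit} b) allows us to use Lemma \ref{l:psi}. Let $f\in C_c^\infty(\{|\xi|>R\})$ depend on $\xi$ only. Integrate \eqref{psi} against $f^2\tilde\mu$ and use $\tau=-\partial_\alpha\tau^\perp$:
\[
\int f^2\bigl(\lambda+D(\partial_\alpha\psi)^2\bigr)d\tilde\mu=2\int\psi f\,\tau\cdot\nabla f\,d\tilde\mu=2\int f\,\partial_\alpha\psi\,\tau^\perp\cdot\nabla f\,d\tilde\mu .
\]
By Young's inequality $\lambda D\int f^2d\tilde\mu\le\int|\nabla f|^2d\tilde\mu$. A cut-off and the Poincar\'e inequality on $B(0,R+2)$ give the Poincar\'e inequality for $\tilde\mu$. The densities of $\tilde\mu$ and $\mu$ are comparable, so it holds for $\mu$.
\end{proof}

\section{Geometric Ergodicity}

Let $\varphi$ be radial for $r\ge r_0>0$. Write $\xi=r\tau(\theta)$ and $\beta=\alpha-\theta$, and let $w,h$ be given by \eqref{wh}. Rotation invariant functions are functions of $(r,\beta)$. On such functions, for $r>r_0$,
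\[
L=D\partial_\beta^2+A,\qquad A=\cos\beta\,\partial_r-\frac{w'}w\sin\beta\,\partial_\beta ,
\]
and $\mu$ is a multiple of $w\,dr\,d\beta$. We shall use two identities:
\begin{equation}\label{flux}
AJ=0\ \text{ for }\ J=w(r)\sin\beta,\qquad\frac d{dr}\int fw\cos\beta\,d\beta=\int(Af)\,w\,d\beta .
\end{equation}
The second follows from $wAf=\partial_r(fw\cos\beta)-\partial_\beta(fw'\sin\beta)$. Also, for fixed $r$,
\begin{equation}\label{meas}
\bigl|\{\beta:|J|\le\ell\}\bigr|\le2\pi\ell/w(r).
\end{equation}
Put $W(r)=\int_r^\infty w$ and $y(r)=\int_{r_0}^rw^2$. As a function of $y$, $h^2$ is the largest $1$-Lipschitz minorant of $w^2$. Thus
\begin{equation}\label{hprop}
0<h\le w,\qquad|(h^2)'|\le w^2\ \text{ a.e.}
\end{equation}
Our condition is
\begin{itemize}
\item[\textbf{B)}] $\displaystyle\mathcal B:=\sup_{r>r_0}W(r)\int_{r_0}^r\frac{w^2}{h^3}\,ds<\infty$.
\end{itemize}
It is unaffected by bounded changes of $\varphi$: if $w$ changes by at most a factor $a$, then so does $h$. Since $h\le w$, it implies
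\begin{equation}\label{P}
\sup_{r>r_0}W(r)\int_{r_0}^r\frac{ds}w<\infty .
\end{equation}
Condition \eqref{P} is equivalent to the Poincar\'e inequality. Indeed, necessity follows from Theorem \ref{t:muck} and radial test functions. For sufficiency, apply Theorem \ref{t:muck} on each ray, and the trace and Poincar\'e inequalities on $B(0,r_0)$.

\begin{proposition}\label{p:key}
\begin{itemize}
\item[a)] If B) holds, then $\|P_t^R\|\le C/t$ for $R=r_0+2$.
\item[b)] If $u_{R,\lambda}\in L^1_{loc}(S)$ for some $R,\lambda>0$, then B) holds.
\end{itemize}
\end{proposition}

We postpone the proof and first derive the main result.

\begin{theorem}\label{t:main}
Let $\kappa=0$ and let $\varphi\in C^1(\R^2)$ be eventually radial, with $e^{-\varphi}$ integrable. The following are equivalent:
\begin{itemize}
\item[i)] the process is geometrically ergodic;
\item[ii)] the exponential $L^2$ decay \eqref{L2} holds;
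\item[iii)] condition B) holds.
\end{itemize}
In particular, these properties do not depend on $\sigma$ and are stable under bounded, eventually radial perturbations of $\varphi$.
\end{theorem}

\begin{proof}
Propositions \ref{p:key} a) and \ref{p:mix} a) show that iii) implies ii). By Proposition \ref{p:mix} b), ii) implies i). If i) holds, then $\pi=\mu$, and Propositions \ref{p:hit} b) and \ref{p:key} b) give iii).
\end{proof}

We need one consequence of \eqref{P}. Define $r^*>r$ by $W(r^*)=W(r)/2$. By H\"older's inequality and \eqref{P},
\[
\frac{W(r)}2=\int_r^{r^*}w\le\Bigl(\int_r^{r^*}w^2\Bigr)^{2/3}\Bigl(\int_r^{r^*}\frac1w\Bigr)^{1/3}\le C\,\frac{(y(r^*)-y(r))^{2/3}}{W(r)^{1/3}} .
\]
Hence \eqref{P} implies
\begin{equation}\label{star}
y(r^*)-y(r)\ge c\,W(r)^2 .
\end{equation}

\begin{corollary}
In the setting of Theorem \ref{t:main}, suppose that $\varphi'$ is bounded below or bounded above on $[r_0,\infty)$. Then i)--iii) are equivalent to the Poincar\'e inequality.
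\end{corollary}

\begin{proof}
We must show that \eqref{P} implies B). Let $\varphi'$ be bounded below, so that $w'\le aw$ for some $a>0$. Then $w(s)\ge e^{-a}w(r)$ for $s\in[r-1,r]$, $s\ge r_0$. So the part of the infimum \eqref{wh} with $s\le r$ is at least $e^{-2a}w(r)^2$. On the open set $\{h<e^{-a}w\}$ the infimum is therefore determined by points $s$ lying to the right of a neighborhood of $r$. There $(h^2)'=-w^2$, that is, $w^2/h^3=2(1/h)'$. Off this set, \eqref{hprop} gives $2|(1/h)'|\le w^2/h^3\le e^{3a}/w$ a.e. Altogether
\begin{equation}\label{oneside}
\frac{w^2}{h^3}\le2\Bigl(\frac1h\Bigr)'+\frac{2e^{3a}}w\quad\text{a.e.},
\end{equation}
and it remains to show that $h\ge cW$. From $w'\le aw$ and \eqref{P} we get $\int_s^{s+1}w\le e^aw(s)$ and $W(s+1)\le Cw(s)$. Hence $w\ge cW$. In \eqref{wh}, the points $s\le r^*$ thus have $w(s)\ge cW(r)$, and the points $s>r^*$ are covered by \eqref{star}. So $h(r)\ge cW(r)$.

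If $\varphi'$ is bounded above, then $w'\ge-aw$. Exchanging left and right gives \eqref{oneside} with $-2(1/h)'$ in place of $2(1/h)'$, and B) follows by integration.
\end{proof}

Assumption A) says that $w'\le-cw$ for large $r$, which implies \eqref{P}. So the corollary contains the theorem of \cite{KSW11}.

\begin{corollary}\label{c:ex}
There is a smooth radial potential with $\varphi(r)=r+O(\log r)$ which satisfies the Poincar\'e inequality, but for which \eqref{GE} and \eqref{L2} fail for every $\sigma>0$.
\end{corollary}

\begin{proof}
Take $b\in C_c^\infty(0,1)$ with $0\le b\le1$ and $b\not\equiv0$. Let $r_0=1$ and $w=e^{-r}g$, where on $[n,n+1]$
\[
g(r)=1+n\sum_{j=0}^{n^2-1}b\bigl(n^3(r-n-j/n^2)\bigr).
\]
So $g$ has $n^2$ disjoint bumps of width $n^{-3}$ in this interval, and
\[
1\le g\le1+r,\qquad\int_n^{n+1}g\le2,\qquad\int_n^{n+1}g^2\ge cn .
\]
Thus $e^{-r}\le W(r)\le Ce^{-r}$ and $\int_1^r1/w\le e^r$, which gives \eqref{P}. The integral of $g^2$ over one bump is at most $4$. If $r$ lies in a bump, take for $s$ in \eqref{wh} its right end point; otherwise take $s=r$. This gives $h(r)^2\le5e^{-2r}$. Consequently $W(n+1)\int_n^{n+1}w^2/h^3\ge cn$, and B) fails.
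\end{proof}

It remains to prove Proposition \ref{p:key}. Its hypotheses and conclusions involve $\varphi$ only on $\{r\ge r_0\}$, because in b) we may enlarge $R$ so that $R\geq r_0$. We therefore assume from now on that $\varphi$ is radial on all of $\R^2$.

\subsection{Proof of Proposition \ref{p:key} a)}

Fix a smooth radial function $k$ with $0\le k\le1$, $k=1$ for $r\le r_0+1$, and $k=0$ for $r\ge r_0+2$. The following inequality is in the spirit of the hypoelliptic Poincar\'e inequality of \cite{AAMN}. To avoid derivatives of $\varphi$, we average over a window in the conserved quantity $J$.

\begin{lemma}\label{l:apriori}
Let $\varphi$ be smooth and satisfy B). For smooth rotation invariant $f$,
\[
\|f\|^2\le C\Bigl(\|\partial_\alpha f\|^2+\|Lf\|^2+\int kf^2d\mu\Bigr),
\]
where $C$ depends only on $\sigma$ and on upper bounds for $\mathcal B$ and $W(r_0)/\int_{r_0}^{r_0+1}w$.
\end{lemma}

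\begin{proof}
Fix $K\in C_c^\infty(-\frac12,\frac12)$ with $K\ge0$ and $\int K=\frac12$. Put
\[
\chi=\sgn(\cos\beta)\,\frac1hK\Bigl(\frac Jh\Bigr),\qquad\bar f(r)=\int f\chi\,w\cos\beta\,d\beta .
\]
Since $h\le w$, the function $\chi$ vanishes for $|\sin\beta|\ge1/2$. So it is smooth in $\beta$ and locally Lipschitz in $r$. The substitution $\beta\mapsto J$ on the two arcs around $0$ and $\pi$ shows that $\chi w\cos\beta\,d\beta$ is a probability measure. Hence
\begin{equation}\label{micro}
\int|f-\bar f|^2w\,d\beta\le4\pi^2\int(\partial_\beta f)^2w\,d\beta .
\end{equation}
By \eqref{flux} and $Af=Lf-D\partial_\beta^2f$, for a.e.\ $r$,
\begin{equation}\label{fbar}
\bar f'=\int\bigl(\chi Lf+D\,\partial_\beta\chi\,\partial_\beta f+fA\chi\bigr)w\,d\beta .
\end{equation}
From \eqref{meas} and \eqref{hprop},
\[
\int\chi^2w\,d\beta\le\frac Ch\le\frac{Cw^2}{h^3},\qquad\int(\partial_\beta\chi)^2w\,d\beta\le\frac{Cw^2}{h^3}.
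\]
Let $K_1(z)=zK(z)$. Since $AJ=0$,
\[
wA\chi=-\partial_\beta\omega,\qquad\omega=\sgn(\cos\beta)\,\frac{h'}h\,K_1\Bigl(\frac Jh\Bigr).
\]
So the last term of \eqref{fbar} equals $\int\omega\,\partial_\beta f\,d\beta$. Using $|h'|\le w^2/(2h)$ we find
\[
\int\frac{\omega^2}w\,d\beta\le\frac{C(h')^2}{hw^2}\le\frac{Cw^2}{h^3}.
\]
Cauchy--Schwarz in \eqref{fbar} now gives
\[
|\bar f'|^2\,\frac{h^3}{w^2}\le C\int\bigl((Lf)^2+(\partial_\beta f)^2\bigr)w\,d\beta .
\]
Theorem \ref{t:muck} with $a=h^3/w^2$, together with \eqref{micro}, yields
\[
\int_{\{r>r_0\}}|f-\bar f(r_0)|^2d\mu\le C\bigl(\|\partial_\alpha f\|^2+\|Lf\|^2\bigr).
\]
Restricting this integral to $r_0<r<r_0+1$, where $k=1$, bounds $\bar f(r_0)^2\mu(r>r_0)$ by the right side of the asserted inequality. Finally, $k=1$ on $\{r\le r_0\}$.
\end{proof}

Let $P^k_tg(x)=\E_x[e^{-\int_0^tk(\xi_s)ds}g(X_t)]$. This is a contraction semigroup on $L^2(\mu)$ which commutes with rotations. For $\varepsilon\in[0,1]$ put $G_\varepsilon=\int_0^\infty e^{-\varepsilon t}P_t^k\,dt$.

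\emph{Step 1: the Green operator.} Let $\varphi$ be smooth, $\varepsilon>0$, and let $g\in C_c^\infty(S)$ be rotation invariant. Then $f=G_\varepsilon g$ is bounded and rotation invariant. It solves $(\varepsilon+k-L)f=g$ in distributions, so it is smooth by Theorem \ref{t:hor}. Multiply the equation by $\eta_n^2f$, where $\eta_n=\eta(\xi/n)$ is a cut-off. Since $\int\eta_n^2fAf\,d\mu=-\int f^2\eta_n\,\tau\cdot\nabla\eta_n\,d\mu\to0$, we obtain
\[
\int(\varepsilon+k)f^2d\mu+D\|\partial_\alpha f\|^2\le\|f\|\,\|g\| .
\]
It follows that $\|Lf\|^2\le2\|g\|^2+2\|(\varepsilon+k)f\|^2\le2\|g\|^2+4\|f\|\,\|g\|$. Lemma \ref{l:apriori} gives $\|f\|\le C_1\|g\|$, with $C_1$ independent of $\varepsilon$. By density and monotone convergence, $\|G_0g\|\le C_1\|g\|$ for all rotation invariant $g\ge0$.

\emph{Step 2: the semigroup.} We use positivity as in Weis \cite{We}. Let $0\le g\in L^2(\mu)$, let $\mathcal R_\theta$ be the rotation by $\theta$, and put
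\[
F(x)^2=\int_0^t\int_0^{2\pi}(P_s^kg)(\mathcal R_\theta x)^2\,\frac{d\theta}{2\pi}\,ds .
\]
Then $F$ is rotation invariant and $\|F\|^2\le t\|g\|^2$. We have $sP_s^kg=\int_0^sP^k_{s'}P^k_{s-s'}g\,ds'$. Minkowski's inequality in $L^2(ds\,d\theta)$ therefore gives
\[
\int_0^t\int_0^{2\pi}s^2(P_s^kg)(\mathcal R_\theta x)^2\,\frac{d\theta}{2\pi}\,ds\le\bigl(G_0F(x)\bigr)^2 .
\]
Integrate against $\mu$ and use that $\|P^k_sg\|$ is nonincreasing in $s$. This gives $\frac13t^3\|P^k_tg\|^2\le C_1^2t\|g\|^2$, so $\|P_t^k\|\le\sqrt3\,C_1/t$.

\emph{Step 3: potentials of class $C^1$.} Choose smooth radial $\varphi_n$ such that $\varphi_n-\varphi$ and its gradient tend to zero uniformly. The constants $C_1$ belonging to $\varphi_n$ stay bounded. By \eqref{gir}, the corresponding functions $P_t^kg$ converge pointwise for bounded $g$. Fatou's lemma gives $\|P^k_t\|\le C/t$ for $\varphi$. Since $|P_t^Rg|\le P_t^k|g|$ for $R=r_0+2$, part a) is proved. \qed

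\subsection{Proof of Proposition \ref{p:key} b)}

We use a Riccati inequality, as in the classical theory of non-oscillation \cite{Hi}. By Lemma \ref{l:psi} and the stability of B) under bounded perturbations, we may assume that $\varphi$ is smooth and that $\psi(r,\beta)$ solves \eqref{psi} for $r>R\ge r_0$. Put
\[
\Phi(r)=\int\psi\,w\cos\beta\,d\beta=-\int J\,\partial_\beta\psi\,d\beta,\qquad E(r)=\int(\partial_\beta\psi)^2w\,d\beta .
\]
By \eqref{flux}, \eqref{psi} and Cauchy--Schwarz,
\begin{equation}\label{ric}
\Phi'=-2\pi\lambda w-DE,\qquad\Phi^2\le\pi wE .
\end{equation}
So $\Phi$ is strictly decreasing, and $(1/\Phi)'\ge D/(\pi w)$ wherever $\Phi\ne0$. Since $\int^\infty w<\infty$, we have $\int^\infty1/w=\infty$. If $\Phi$ were eventually negative, $1/\Phi$ would therefore become positive, which is absurd. Thus $\Phi>0$, and \eqref{ric} gives
\begin{equation}\label{PhiW}
\Phi(r)\ge2\pi\lambda W(r).
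\end{equation}
Together with $(1/\Phi)'\ge D/(\pi w)$ this proves \eqref{P}, so \eqref{star} is available. The next lemma shows that a single point at which $w$ is small forces a large increment of $1/\Phi$.

\begin{lemma}\label{l:neck}
There is $c_0>0$, depending only on $\sigma$, with the following property. If $R<s<s'$, $\ell>0$, $w(s)\le\ell$ and $y(s')-y(s)=\ell^2$, then
\[
\delta:=\frac1{\Phi(s')}-\frac1{\Phi(s)}\ge\frac{c_0}\ell .
\]
\end{lemma}

\begin{proof}
Fix a smooth even function $\zeta$ with $\zeta=0$ on $[-1,1]$, $\zeta=1$ outside $[-3,3]$, and $\int_0^3(1-\zeta^2)=0$. Then $H(z)=\int_0^z(1-\zeta^2)$ is supported in $[-3,3]$. Put
\[
Z=\zeta(J/\ell),\qquad\Phi_1(r)=\int\psi Z^2w\cos\beta\,d\beta,\qquad\Delta=\Phi(s)-\Phi(s').
\]
Since $|J|\le\ell$ at $r=s$, we have $\Phi_1(s)=0$. Since $AZ=0$, \eqref{flux} and \eqref{psi} give
\[
\Phi_1'\le D\int\bigl(2Z\,\partial_\beta Z\,\partial_\beta\psi-Z^2(\partial_\beta\psi)^2\bigr)w\,d\beta .
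\]
By \eqref{meas}, $\int(\partial_\beta Z)^2w\,d\beta\le Cw^2/\ell$. Completing the square gives $\Phi_1'\le Cw^2/\ell$. Dropping the negative term gives $\Phi_1'\le Cw(E/\ell)^{1/2}$. As $\int_s^{s'}w^2=\ell^2$ and $D\int_s^{s'}E\le\Delta$, we conclude that
\begin{equation}\label{Phi1}
\Phi_1\le C\min\bigl(\ell,(\ell\Delta)^{1/2}\bigr)\quad\text{on }[s,s'].
\end{equation}
On the other hand, $(1-Z^2)w\cos\beta=\partial_\beta[\ell H(J/\ell)]$. Integrating by parts and using \eqref{meas},
\[
|\Phi-\Phi_1|=\ell\,\Bigl|\int H(J/\ell)\,\partial_\beta\psi\,d\beta\Bigr|\le C\,\frac{\ell^{3/2}E^{1/2}}w .
\]
There is a point $r\in[s,s']$ with $(1/\Phi)'(r)\le\delta w(r)^2/\ell^2$. At this point $DE\le|\Phi'|\le\delta\Phi^2w^2/\ell^2$, and so $|\Phi-\Phi_1|\le C(\ell\delta)^{1/2}\Phi$.

Suppose that $\ell\delta<c_0$, with $c_0$ small. Then $\Phi(s')\le\Phi(r)\le2\Phi_1(r)$. The first bound in \eqref{Phi1} gives $\delta\Phi(s')\le Cc_0\le1/2$. Hence $\Phi(s)\le2\Phi(s')$ and $\Delta=\delta\Phi(s)\Phi(s')\le2\delta\Phi(s')^2$. The second bound in \eqref{Phi1} now gives $\Phi(s')\le Cc_0^{1/2}\Phi(s')$. This is impossible for small $c_0$.
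\end{proof}

We finish with a covering argument. Fix $r>R+1$. Choose points $t_1,t_2,\dots$ successively, letting $t_j$ minimize $h$ on the compact set
\[
\bigl\{t\in[R+1,r]:\ |y(t)-y(t_i)|\ge8h(t)^2\ \text{ for all }i<j\bigr\}.
\]
Since $h$ is bounded below on $[R+1,r]$, this set is empty after finitely many steps. Write $h_j=h(t_j)$ and $y_j=y(t_j)$. For each $t\in[R+1,r]$ there is a first $j$ with $|y(t)-y_j|<8h(t)^2$, and for this $j$ we have $h(t)\ge h_j$. Therefore
\begin{equation}\label{cover}
\int_{R+1}^r\frac{w^2}{h^3}\le\sum_j\int_\R\max\Bigl(h_j^2,\frac{|z-y_j|}8\Bigr)^{-3/2}dz=\sum_j\frac{48}{h_j}.
\end{equation}
The $h_j$ are nondecreasing, so the intervals $Y_j=(y_j-4h_j^2,\,y_j+4h_j^2)$ are disjoint. At most one of them contains $y(R)$. For it, $4h_j^2\ge y(R+1)-y(R)$, so $1/h_j\le C$. At most one contains $y(r^*)$. For it, $4h_j^2\ge y(r^*)-y(r)$, so $1/h_j\le C/W(r)$ by \eqref{star}.

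All other $Y_j$ lie in $(y(R),y(r^*))$. For each of them, \eqref{wh} provides $s_j$ with $w(s_j)^2+|y(s_j)-y_j|<2h_j^2$. Define $s_j'$ by $y(s_j')=y(s_j)+2h_j^2$. Then $y([s_j,s_j'])\subset Y_j$, so the $[s_j,s_j']$ are disjoint subintervals of $(R,r^*)$. By Lemma \ref{l:neck} with $\ell=\sqrt2\,h_j$ and by \eqref{PhiW}, the sum over these $j$ satisfies
\[
\sum_j\frac{c_0}{\sqrt2\,h_j}\le\frac1{\Phi(r^*)}\le\frac1{\pi\lambda W(r)}.
\]
So \eqref{cover} is at most $C+C/W(r)$, with $C$ independent of $r$. Since $W$ is bounded, B) follows. \qed

\section{The Moving Conveyor Belt}

Now let $\kappa\in[0,1)$, and make no integrability assumption. Freezing the gradient at $b\in\R^2$ gives the operator $L_b=D\partial_\alpha^2-b\cdot\tau^\perp\partial_\alpha$ on the circle. Its invariant density is proportional to $e^{-b\cdot\tau/D}$. Under this density the mean of $\tau$ is $-\mathbf m(b)$, where
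\[
\mathbf m(b)=\nabla_b\Bigl(D\log\int e^{-b\cdot\tau/D}d\alpha\Bigr)=m(|b|)\frac b{|b|},\qquad m(c)=\frac{I_1(c/D)}{I_0(c/D)}.
\]
The function in parentheses is strictly convex, its Hessian being the covariance of $\tau$ divided by $D$. So $\mathbf m$ is strictly monotone, and $m$ increases from $0$ to $1$. Thus \eqref{ck} defines $c_\kappa$ uniquely, and $b_*=c_\kappa e_1$ satisfies $\mathbf m(b_*)=\kappa e_1$. Put $\varphi_\kappa(\xi)=\varphi(\xi)-c_\kappa\xi_1$.

\begin{theorem}\label{t:belt}
Let $\varphi\in C^2(\R^2)$ satisfy $|\nabla^2\varphi|=o(1+|\nabla\varphi|^{3/2})$ as $|\xi|\to\infty$. The process is geometrically ergodic if and only if
\[
\inf\varphi_\kappa>-\infty\qquad\text{and}\qquad\liminf_{|\xi|\to\infty}|\nabla\varphi_\kappa|>0 .
\]
If the second condition holds and the first fails, there is no invariant distribution.
\end{theorem}

For radial potentials the sufficient part needs no second derivatives. The case $\kappa=0$ of the next statement is Assumption A).

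\begin{theorem}\label{t:radbelt}
If $\varphi\in C^1(\R^2)$ is eventually radial and $\liminf_{r\to\infty}\varphi'(r)>c_\kappa$, then the process is geometrically ergodic.
\end{theorem}

\begin{corollary}
\begin{itemize}
\item[a)] Let $\varphi$ be as in Theorem \ref{t:belt}, bounded below, with $|\nabla\varphi|\to\infty$. Then \eqref{GE} holds for every $\kappa\in[0,1)$.
\item[b)] Let $c>0$, and let $\varphi\in C^2(\R^2)$ equal $c(1+|\xi|^2)^{1/2}$ or $c|\xi|$ outside a ball. Then \eqref{GE} holds if and only if
\[
\kappa<I_1(2c/\sigma^2)/I_0(2c/\sigma^2).
\]
If $\kappa$ exceeds this value, there is no invariant distribution.
\end{itemize}
\end{corollary}

\begin{proof}
a) Following the gradient downhill from $\xi$ over a length $|\xi|/2$ gives
\[
\varphi(\xi)-\inf\varphi\ge\tfrac12|\xi|\inf_{|\xi'|\ge|\xi|/2}|\nabla\varphi(\xi')| .
\]
So $\varphi$ grows superlinearly, and both conditions of Theorem \ref{t:belt} hold.

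b) If $c\ne c_\kappa$, then $\liminf|\nabla\varphi_\kappa|>0$, and $\varphi_\kappa$ is bounded below exactly when $c>c_\kappa$. If $c=c_\kappa$, then $\nabla\varphi_\kappa\to0$ along the positive $\xi_1$-axis.
\end{proof}

Both theorems are proved with Lyapunov functions. Correcting such a function by the solution of a Poisson equation is a standard averaging device; see for example \cite{HM}.

\begin{lemma}\label{l:lyap}
Let $\Psi$ be of class $C^1$ in $\xi$ and $C^2$ in $\alpha$ on $\{|\xi|\ge R\}$, and suppose that $L\Psi\le-c\,(1+(\partial_\alpha\Psi)^2)$ there. If $\Psi$ is bounded below, then \eqref{GE} holds with $M$ locally bounded. Otherwise there is no invariant distribution.
\end{lemma}

\begin{proof}
Put $V=e^{c\Psi/D}$ and $\lambda=c^2/D$. Then $LV\le-\lambda V$. So $e^{\lambda(t\wedge T_R)}V(X_{t\wedge T_R})$ is a supermartingale under $\PP_x$ for $|\xi|>R$. If $\inf V>0$, then $u_{R,\lambda}\le V/\inf V$ there, and Proposition \ref{p:hit} a) applies.

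If $\inf V=0$, then $\PP_x(T_R<\infty)\le V(x)/\min_{|\xi|=R}V<1$ on a nonempty open set. An invariant distribution would be unique, hence ergodic, and would charge every nonempty open set. The ergodic theorem would then give $T_R<\infty$ almost surely from some point of this set, a contradiction.
\end{proof}

\subsection{Special Case: Proof of Theorem \ref{t:radbelt}}

Choose $c$ with $c_\kappa<c<\liminf\varphi'$, and let $\nu(\beta)=e^{-c\cos\beta/D}$. Define $\chi$ by $\chi(0)=0$ and
\[
\chi'(\beta)=-\frac1{D\nu(\beta)}\int_0^\beta\bigl(\cos\gamma+m(c)\bigr)\nu(\gamma)\,d\gamma .
\]
The integral vanishes at $\beta=\pi$, and on $(0,\pi)$ its integrand changes sign once, from positive to negative. So $\chi$ is smooth, even and $2\pi$-periodic, with $\chi'(\beta)\sin\beta\le0$. It solves $D\chi''+c\sin\beta\,\chi'=-\cos\beta-m(c)$.

Let $\Psi=r+\chi(\alpha-\theta)$ in polar coordinates. Since $|\dot\theta|\le2/r$, for large $r$ we have
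\[
L\Psi=\kappa\cos\theta-m(c)+(\varphi'(r)-c)\sin\beta\,\chi'(\beta)+O(1/r)\le\kappa-m(c)+O(1/r).
\]
Here $\kappa<m(c)$ and $\partial_\alpha\Psi$ is bounded, so Lemma \ref{l:lyap} applies. \qed

\subsection{General Case: Proof of Theorem \ref{t:belt}}

As in \cite{KSW13}, the correction for large gradients depends on the alignment of $\tau$ with $\nabla\varphi$.

\begin{lemma}\label{l:corr}
There is a smooth function $\chi(b,\alpha)$ on $\R^2\times\mathbb S_1$ with
\[
-C\log(2+|b|)\le\chi\le C,\qquad(\partial_\alpha\chi)^2\le C(1+|b|),\qquad|\nabla_b\chi|\le C(1+|b|)^{-1/2},
\]
such that for every $\delta>0$ there is $c>0$ with
\begin{equation}\label{corr}
(b-b_*)\cdot(\tau+\kappa e_1)+L_b\chi\le-c\,(1+|b|)\qquad\text{whenever }|b-b_*|\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_0(b,\cdot)$ be the solution of $L_b\chi_0=-(b-b_*)\cdot(\tau+\mathbf m(b))$ with $\int\chi_0\,d\alpha=0$. It exists because the right side has mean zero under the invariant density of $L_b$, and it is smooth in $(b,\alpha)$. For $\chi_0$ the left side of \eqref{corr} equals
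\[
-(b-b_*)\cdot\bigl(\mathbf m(b)-\mathbf m(b_*)\bigr),
\]
which is continuous and is negative for $b\ne b_*$.

For $|b|\ge1$ let $\gamma$ be the angle from $b$ to $\tau$, so that $L_b=D\partial_\gamma^2+|b|\sin\gamma\,\partial_\gamma$. Put
\[
z=|b|-b\cdot\tau=|b|(1-\cos\gamma),\qquad\chi_\infty=-4\log(2D+z).
\]
Then $(\partial_\gamma z)^2=|b|z(1+\cos\gamma)$ and $|\nabla_bz|^2=2z/|b|$. These identities give the three asserted bounds for $\chi_\infty$. Moreover
\begin{align*}
L_b\log(2D+z)&=\frac{D|b|\cos\gamma+(\partial_\gamma z)^2}{2D+z}-\frac{D(\partial_\gamma z)^2}{(2D+z)^2}
\ge|b|\,\frac{D\cos\gamma+\frac14z(1+\cos\gamma)}{2D+z}\\
&=\frac{|b|(1+\cos\gamma)}4-\frac{Dz}{2(2D+z)}\ge\frac{|b|(1+\cos\gamma)}4-\frac D2 .
\end{align*}
So for $\chi_\infty$ the left side of \eqref{corr} is at most $-(1-\kappa)|b|+2D+2c_\kappa$.

Take $\chi=(1-\eta(|b|))\chi_0+\eta(|b|)\chi_\infty$. Here $\eta$ is smooth and increases from $0$ to $1$ on $[b_0,b_0+1]$, with $b_0$ large. Since $L_b$ acts only on $\alpha$, inequality \eqref{corr} is preserved by this convex combination.
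\end{proof}

\emph{Case 1: $\liminf|\nabla\varphi_\kappa|>0$.} Put $\Psi=\varphi_\kappa(\xi)+\chi(\nabla\varphi(\xi),\alpha)$. With $b=\nabla\varphi(\xi)$,
\[
L\Psi=(b-b_*)\cdot(\tau+\kappa e_1)+L_b\chi+\nabla_b\chi\cdot\nabla^2\varphi\,(\tau+\kappa e_1).
\]
The last term is $o(1+|b|)$ as $|\xi|\to\infty$. By Lemma \ref{l:corr}, the function $\Psi$ satisfies the hypothesis of Lemma \ref{l:lyap} for large $R$. If $\varphi_\kappa$ is unbounded below, then so is $\Psi$, and there is no invariant distribution.

Let $\varphi_\kappa$ be bounded below. The Hessian condition makes $(1+|\nabla\varphi|)^{-1/2}$ Lipschitz on $\R^2$. Hence there is $\delta>0$ such that, whenever $|b|=|\nabla\varphi(\xi)|\ge1$, we have $|\nabla\varphi-b|\le|b|/2$ on $B(\xi,\delta|b|^{-1/2})$. Moving from $\xi$ in the direction $-b$ to the boundary of this ball shows that
\[
\varphi_\kappa(\xi)-\inf\varphi_\kappa\ge\delta|b|^{-1/2}\bigl(|b|/2-c_\kappa\bigr).
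\]
Since $\chi\ge-C\log(2+|b|)$, the function $\Psi$ is bounded below. So \eqref{GE} holds, with $M$ locally bounded.

\emph{Case 2: $\nabla\varphi(\xi_n)\to b_*$ along a sequence with $|\xi_n|\to\infty$.} The Hessian is $o(1)$ on the set where $|\nabla\varphi-b_*|\le1$. Hence $\sup_{B(\xi_n,\varrho)}|\nabla\varphi-b_*|\to0$ for every fixed $\varrho$. Suppose that \eqref{GE} holds. By Proposition \ref{p:hit} b) and Lemma \ref{l:feller}, there are $R,\lambda>0$ such that $u_{R,\lambda}$ is finite on a dense set.

Let $\varepsilon^2=\lambda\sigma^2/8$ and $\tilde\varphi(\xi)=b_*\cdot\xi+\varepsilon(1+|\xi|^2)^{1/2}$. By Case 1, the process with potential $\tilde\varphi$ is geometrically ergodic, with $M$ locally bounded. So there are a set $K=\overline{B(0,\varrho)}\times\mathbb S_1$ and a time $t$ with $e^{\lambda t/2}\ge4$ such that $\tilde P_t(x,K)\ge1/2$ for all $x\in K$. The same holds for the potential $\tilde\varphi(\cdot-\xi_n)$ and the translate $K_n$ of $K$ by $\xi_n$.

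For large $n$, the ball $B(\xi_n,\varrho+2t)$ is disjoint from $\overline{B(0,R)}$, and on it the gradients of $\varphi$ and $\tilde\varphi(\cdot-\xi_n)$ differ by at most $2\varepsilon$. By \eqref{gir}, with the roles of the two potentials exchanged,
\[
P_t(x,K_n)\ge\tfrac14e^{-4\varepsilon^2t/\sigma^2}\ge e^{-\lambda t}\qquad(x\in K_n).
\]
The Markov property gives $\PP_x(T_R>jt)\ge e^{-\lambda jt}$ for all $j$ and all $x\in K_n$. Thus $u_{R,\lambda}=\infty$ on $K_n$, a contradiction. \qed

\begin{remark}
Theorem \ref{t:main} settles the eventually radial case on a resting belt, and Theorem \ref{t:belt} settles all belt speeds below $1$ for its class of potentials. We have no criterion for an arbitrary $C^1$ potential. For $\kappa=0$ the Poincar\'e inequality is always necessary, by Proposition \ref{p:mix}. Together with \cite{DKMS}, this makes it an exact criterion when $|\nabla^2\varphi|\le C(1+|\nabla\varphi|)$. By Corollary \ref{c:ex} it is not a criterion in general. Unlike \cite{DKMS,BHM}, we have not made the rates explicit.
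\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We state the three external results on which the proofs rest.

\begin{theorem}[{\cite[Theorems 15.0.1 and 14.3.7]{MT}}]\label{t:MT}
Let $P$ be the kernel of an irreducible aperiodic Markov chain.
\begin{itemize}
\item[a)] Suppose that $PV\le aV+C\mathbf 1_K$ for a finite function $V\ge1$, a petite set $K$ and $a<1$. Then there is an invariant distribution $\pi$, and $\|P^n(x,\cdot)-\pi\|_{TV}\le C'V(x)\rho^n$ for some $\rho<1$.
\item[b)] Suppose that $\pi$ is an invariant distribution and that $\sup_{x\in K}|P^n(x,K)-\pi(K)|$ decays geometrically for some petite $K$ with $\pi(K)>0$. Then there are $\rho<1$ and a function $V$ with values in $[1,\infty]$ and $\pi(V)<\infty$ such that $|P^nf(x)-\pi(f)|\le CV(x)\rho^n$ whenever $|f|\le V$ and $V(x)<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Muckenhoupt \cite{Mu}]\label{t:muck}
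Let $w,a$ be positive continuous functions on $[r_0,\infty)$, and put $\mathcal B=\sup_r\int_r^\infty w\int_{r_0}^r1/a$. The best constant $C$ in
\[
\int_{r_0}^\infty|g-g(r_0)|^2w\,dr\le C\int_{r_0}^\infty|g'|^2a\,dr
\]
for locally absolutely continuous $g$ satisfies $\mathcal B\le C\le4\mathcal B$.
\end{theorem}

The vector fields $\partial_\alpha$, $[\partial_\alpha,A]$ and $[\partial_\alpha,[\partial_\alpha,A]]$ span the tangent space of $S$ at every point. H\"ormander's theorem therefore takes the following form.

\begin{theorem}[{\cite{Ho}, \cite[Chapter 7]{St}}]\label{t:hor}
If $\varphi$, $k$ and $g$ are smooth, then every distributional solution of $(L-k)f=g$ on an open subset of $S$ is smooth. For $\varphi=0$ and $t>0$, the transition probability has a density which is jointly smooth in both variables.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, Variational methods for the kinetic Fokker--Planck equation, Anal. PDE 17 (2024), 1953--2010.
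\bibitem{BGKMW07} L.~Bonilla, T.~G\"otz, A.~Klar, N.~Marheineke and R.~Wegener, Hydrodynamic limit of a Fokker--Planck equation describing fiber lay-down processes, SIAM J. Appl. Math. 68 (2007), 648--665.
\bibitem{BHM} E.~Bouin, F.~Hoffmann and C.~Mouhot, Exponential decay to equilibrium for a fiber lay-down process on a moving conveyor belt, SIAM J. Math. Anal. 49 (2017); arXiv:1605.04121.
\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{CGP} Z.-Q.~Chen, M.~Grothaus and O.~Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777.
\bibitem{DKMS} J.~Dolbeault, A.~Klar, C.~Mouhot and C.~Schmeiser, Exponential rate of convergence to equilibrium for a model describing fiber lay-down processes, Appl. Math. Res. Express 2013, 165--175.
\bibitem{EL} A.~Eberle and F.~L\"orler, Non-reversible lifts of reversible diffusion processes and relaxation times, arXiv:2402.05041.
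\bibitem{GKMW07} T.~G\"otz, A.~Klar, N.~Marheineke and R.~Wegener, A stochastic model and associated Fokker--Planck equation for the fiber lay-down process in nonwoven production processes, SIAM J. Appl. Math. 67 (2007), 1704--1717.
\bibitem{GK} M.~Grothaus and A.~Klar, Ergodicity and rate of convergence for a nonsectorial fiber lay-down process, SIAM J. Math. Anal. 40 (2008), 968--983.
\bibitem{GS} M.~Grothaus and P.~Stilgenbauer, Hypocoercivity for Kolmogorov backward evolution equations and applications, J. Funct. Anal. 267 (2014), 3515--3556.
\bibitem{HM} M.~Hairer and J.~C.~Mattingly, Slow energy dissipation in anharmonic oscillator chains, Comm. Pure Appl. Math. 62 (2009), 999--1032.
\bibitem{Hi} E.~Hille, Non-oscillation theorems, Trans. Amer. Math. Soc. 64 (1948), 234--252.
\bibitem{Ho} L.~H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.
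\bibitem{KSW11} M.~Kolb, M.~Savov and A.~W\"ubker, Geometric ergodicity of a hypoelliptic diffusion modelling the melt-spinning process of nonwoven materials, arXiv:1112.6159 (2011).
\bibitem{KSW13} M.~Kolb, M.~Savov and A.~W\"ubker, (Non-)ergodicity of a degenerate diffusion modeling the fiber lay down process, SIAM J. Math. Anal. 45 (2013), 1--13.
\bibitem{MT} S.~Meyn and R.~L.~Tweedie, Markov Chains and Stochastic Stability, 2nd ed., Cambridge University Press, 2009.
\bibitem{Mu} B.~Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.
\bibitem{St} D.~W.~Stroock, Partial Differential Equations for Probabilists, Cambridge University Press, 2008.
\bibitem{We} L.~Weis, A short proof for the stability theorem for positive semigroups on $L_p(\mu)$, Proc. Amer. Math. Soc. 126 (1998), 3253--3256.
\bibitem{Wu01} L.~Wu, Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems, Stochastic Process. Appl. 91 (2001), 205--238.
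\end{thebibliography}
\end{document}
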